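\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof---}}{\hfill$\square$\end{trivlist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{{\rm ch}}

\title{Primitive automorphisms of Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an automorphism of positive entropy of a projective manifold $X$ of dimension $n\geq3$ with $c_1(X)=0$. Let $\mu_1\geq\cdots\geq\mu_n$ be the successive quotients of its dynamical degrees. Suppose that $\mu_2,\ldots,\mu_{n-1}$ are not all equal to $1$ and that the group they generate contains neither $\mu_1$ nor $\mu_n$. Then $f$ preserves a fibration or comes from an affine map of an abelian variety. If $n\geq7$ and $f$ preserves no fibration, $X$ is itself an abelian variety. The result covers symmetric sequences of dynamical degrees and maps that are not cohomologically hyperbolic. It rests on a vanishing theorem for the second Chern class along a real nef class.
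\end{abstract}

\section{Introduction}

Let $f$ be an automorphism of a complex projective manifold $X$ of dimension $n$. Its dynamical degree $d_p$ is the spectral radius of $f^*$ on $H^{p,p}(X)$. By the theorems of Gromov and Yomdin, $f$ has positive entropy exactly when $d_1>1$. The {\it multipliers} $\mu_p:=d_p/d_{p-1}$ satisfy $\mu_1\geq\cdots\geq\mu_n$ and $\mu_1\cdots\mu_n=1$.

We say that $f$ {\it preserves a fibration} if a dominant rational map $X\dashrightarrow Y$, with $0<\dim Y<n$, semi-conjugates $f$ to a birational map of $Y$. Otherwise $f$ is {\it primitive}. We call $f$ {\it Kummer} if it is birationally conjugate to a map of $T/\Gamma$ induced by an affine automorphism of $T$, where $T$ is an abelian variety and $\Gamma$ is a finite group. In this paper, a {\it Calabi--Yau manifold} is a projective manifold with $c_1=0$ in real cohomology.

Very few primitive automorphisms of positive entropy are known in dimension at least $3$. On Calabi--Yau manifolds there are Kummer examples (Oguiso--Truong \cite{OT}), automorphisms of hyperk\"ahler manifolds (Oguiso \cite{Og2}), and a construction from Enriques surfaces (Cantat--Oguiso \cite{CO}). Oguiso \cite{Og} asks whether simply connected Calabi--Yau manifolds carry such automorphisms in every dimension. See Lesieutre \cite{Les} for constraints on threefolds.

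Dinh and Sibony \cite{DS} bounded by $n-1$ the rank of a commutative group of automorphisms of positive entropy, and asked for a classification of the extremal case. Their work led to rigidity theorems for large groups; see Cantat--Zeghib \cite{CZ}, Zhang \cite{Zh}, and \cite{Li} for recent references. There the second Chern class is shown to vanish because it is invariant, while the relevant products of eigenclasses are not. For a single map, this argument fails as soon as $\mu_i\mu_j=1$ for some $i\neq j$. That always happens when $d_p=d_{n-p}$ for all $p$. We obtain rigidity for a single automorphism in the presence of such relations.

\vspace{0.3cm}
\noindent{\bf Main theorem.} {\it Let $f$ be an automorphism of positive entropy of a Calabi--Yau manifold $X$ of dimension $n\geq3$. Assume one of the following conditions.
\begin{enumerate}
\item[{\rm(A)}] The numbers $\mu_2,\ldots,\mu_{n-1}$ are not all equal to $1$, and neither $\mu_1$ nor $\mu_n$ is a product of at most $n-1$ factors taken among $\mu_2^{\pm1},\ldots,\mu_{n-1}^{\pm1}$, repetitions allowed.
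\item[{\rm(B)}] We have $\mu_1>\mu_2$, and $\mu_1$ has a real Galois conjugate other than $\mu_1$ and $\mu_n$.
\end{enumerate}
Then $f$ preserves a fibration or is Kummer. If $n\geq7$ and $f$ is primitive, then $X$ is an abelian variety.}
\vspace{0.3cm}

In particular, Oguiso's question has a negative answer in every dimension $n\geq7$ for maps satisfying (A) or (B). Condition (A) allows $\mu_1\mu_n=1$. It also allows arbitrary relations among the middle multipliers, which may be repeated, and some of which may equal $1$. The cases left open are listed in Remark \ref{open}.

The proof has three steps. In Section 2 we construct a third nef eigenclass, besides the two given by the Perron--Frobenius theorem. In Section 3 we show that a nef class $a$ of numerical dimension $\nu\leq n-2$ either vanishes on a covering family of curves or satisfies $c_2(X)a^\nu=0$. This step uses no dynamics: it compares the Riemann--Roch formula with a count of lattice points in an Okounkov body. In Section 4 we deduce a quotient of an abelian variety from the resulting vanishing.

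Nef classes orthogonal to $c_2$ were studied on threefolds by Oguiso--Sakurai \cite{OS}. The use of Riemann--Roch for nef classes that are not orthogonal to $c_2$ goes back to Wilson; see Lazi\'c--Oguiso--Peternell \cite{LOP}. The use of Siu's inequality to study multipliers is due to Xie. Besides published results, we use theorems from the preprints of Xie \cite{Xie} and Jinnouchi \cite{Ji}. They are stated as Theorems \ref{xie} and \ref{jin}.

\section{Action on divisor classes}

In this section $X$ is any projective manifold of dimension $n\geq3$, and $f$ is an automorphism of positive entropy. A {\it class} is an element of $N^1(X)_\R$. The {\it numerical dimension} of a nef class $a$ is the largest $\nu$ with $a^\nu\neq0$.

We use Siu's inequality \cite[2.2.15]{Laz}: if $A,B$ are nef and $A^n>nA^{n-1}B$, then $A-B$ is big. The spectral radii of $f^*$ and $(f^{-1})^*$ on $N^1(X)_\R$ are $\mu_1$ and $\mu_n^{-1}$. So by Perron--Frobenius there are non-zero nef eigenclasses with eigenvalues $\mu_1$ and $\mu_n$.

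\begin{theorem}[Xie \cite{Xie}]\label{xie}
Let $\mu>0$. The image of $f^*-\mu$ contains a big class if and only if $\mu$ is not a multiplier of $f$. It contains an ample class if and only if, for every irreducible subvariety $V$ with $f^r(V)=V$, the number $\mu^r$ is not a multiplier of $f^r|_V$.
\end{theorem}

\begin{corollary}\label{ample}
The sum $W$ of the generalized eigenspaces of $f^*$ for the eigenvalues $\mu_1,\ldots,\mu_n$ and $1$ contains an ample class.
\end{corollary}

\begin{proof}
Let $\mu>0$ be different from $1$ and from the $\mu_i$. We first show that the image of $f^*-\mu$ contains an ample class. By Theorem \ref{xie}, after passing to an iterate, it suffices to show that $\mu$ is not a multiplier of $f|_V$ for any invariant subvariety $V\neq X$.

Choose an equivariant smooth modification of $X$ with a smooth invariant prime divisor $E$ dominating $V$. On it, the image of $f^*-\mu$ contains a big class $\beta$. Write $\beta=A+cE+E'$, with $A$ ample, $c\geq 0$, and $E'$ effective and not containing $E$. Then $(\beta-cE)|_E$ is big. It lies in the image of $(f|_E)^*-\mu$, since $E$ is invariant and $\mu\neq1$. So $\mu$ is not a multiplier of $f|_E$. By the product formula of Dinh--Nguy\^en \cite{DN}, it is not a multiplier of $f|_V$.

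Suppose now that $W$ contains no ample class. By Hahn--Banach, the closed cone of curves meets $W^\perp$ non-trivially. The intersection is a closed salient invariant cone, so it contains an eigenvector $\zeta$ with eigenvalue $\mu>0$. As $\zeta\in W^\perp$, this $\mu$ differs from $1$ and from the $\mu_i$. But $\zeta$ vanishes on the image of $f^*-\mu$, which contains an ample class. This is impossible.
\end{proof}

\begin{lemma}\label{psef}
A pseudo-effective class $c$ with $f^*c=\mu c$ and $\mu\neq1$ is nef.
\end{lemma}

\begin{proof}
We may assume $c\neq0$ and, replacing $f$ by $f^{-1}$, that $\mu>1$. Let $S$ be a closed positive current in $c$. Its Lelong numbers are bounded by a constant $C$. The current $\mu^{-t}(f^t)^*S$ also lies in $c$, and its Lelong numbers are at most $C\mu^{-t}$. Demailly's regularization theorem \cite{De} shows that $c$ is nef.
\end{proof}

\begin{lemma}\label{simple}
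If $\mu_1>\mu_2$, the generalized eigenspace of $\mu_1$ is a line, spanned by a nef class whose square is zero.
\end{lemma}

\begin{proof}
The product of two classes in this space vanishes, since $\mu_1^2>d_2$. By the Hodge index theorem, the space has dimension at most one. It contains a non-zero nef class.
\end{proof}

\begin{proposition}\label{three}
If {\rm(A)} or {\rm(B)} holds, $f^*$ has three non-zero nef eigenclasses with distinct eigenvalues.
\end{proposition}

\begin{proof}
Assume (A). It implies $\mu_1>\mu_2$ and $\mu_{n-1}>\mu_n$. Replacing $f$ by $f^{-1}$, we may assume $\mu_1\mu_n\leq1$. Then $\mu_2\cdots\mu_{n-1}\geq1$. The factors are not all equal to $1$, so $\mu_2>1$.

By Corollary \ref{ample} there is an ample class $A=c_++w+c_-$. Here $c_+$ and $c_-$ are the components for $\mu_1$ and $\mu_n$, and the components of $w$ belong to the eigenvalues $\mu_2,\ldots,\mu_{n-1},1$. By the first part of Theorem \ref{xie}, the components of $A$ for $\mu_1$, $\mu_2$ and $\mu_n$ are non-zero. By Lemma \ref{simple}, the classes $c_\pm$ are limits of positive multiples of $(f^{\pm t})^*A$. So they are nef, and $c_\pm^2=0$.

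Since $f^*$ preserves intersection numbers, condition (A) gives $c_\pm w^{n-1}=0$. By the Hodge index theorem,
$$\kappa:=n(n-1)\,c_+c_-w^{n-2}=n(n-1)\,c_+c_-A^{n-2}>0.$$
For $M\geq1$, the class $A_M:=c_++w+Mc_-$ is ample, and
$$A_M^n=w^n+\kappa M,\qquad nA_M^{n-1}c_+=\kappa M.$$
By Siu's inequality, $A_M-sc_+$ is big for $0\leq s<1+w^n/(\kappa M)$. Put $C:=|w^n|/\kappa$. Then
$$w+Mc_-+CM^{-1}c_+$$
is pseudo-effective for large $M$.

Take $M=(\mu_1/\mu_n)^{t/2}$ and apply $(f^t)^*$. We find that
$$(f^t)^*w+(\mu_1\mu_n)^{t/2}(c_-+Cc_+)$$
is pseudo-effective for large $t$. The second term is bounded. The first tends to infinity, and after normalization it converges to an eigenvector with eigenvalue $\mu_2$. This eigenvector is pseudo-effective, hence nef by Lemma \ref{psef}. Together with $c_\pm$ it gives the three classes.

Assume (B). The class of Lemma \ref{simple} can be defined over $\mathbb Q(\mu_1)$. By conjugation we get a real class $u\neq0$ with $u^2=0$ and $f^*u=\mu u$, where $\mu\neq\mu_1,\mu_n,\pm1$. Let $A$ be an ample class on a smooth modification of $X$. As $u^2A^{n-2}=0$, the Hodge index theorem gives $uA^{n-1}\neq0$.

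The sign of $uA^{n-1}$ is therefore constant on the ample cone of each modification. Letting $A$ tend to an ample class of $X$ shows that this sign does not depend on the modification. By the duality theorem of \cite{BDPP}, one of $\pm u$ is pseudo-effective. It is nef by Lemma \ref{psef}.
\end{proof}

\section{The second Chern class along a nef class}

We say that a nef class $a$ {\it vanishes on a covering family} if the curves $C$ with $aC=0$ cover $X$. Otherwise these curves lie in a countable union of proper subvarieties.

\begin{theorem}\label{van}
Let $X$ be a Calabi--Yau manifold of dimension $n$. Let $a$ be a nef class of numerical dimension $\nu$, with $1\leq\nu\leq n-2$, which does not vanish on a covering family. Then
$$c_2(X)\,a^\nu=0\quad\text{in }H^{2\nu+4}(X,\R).$$
\end{theorem}

The class $a$ need not be rational. We need two lemmas. Fix an ample class $\omega$, and write $\varepsilon(L)$ for the Seshadri constant of $L$ at a very general point.

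\begin{lemma}\label{sesh}
Let $L_x$ be line bundles such that $L_x-xa-\omega$ is nef. Then $\varepsilon(L_x)\to\infty$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be a countable union of proper subvarieties containing the curves on which $a$ vanishes. Fix $\alpha>0$. By Ein--K\"uchle--Lazarsfeld \cite[Theorem 3.1]{EKL}, we have $\varepsilon(L_x)\geq\alpha$ provided that $L_x^rY\geq(r\alpha)^r$ for every subvariety $Y\not\subset\mathcal B$ of dimension $r\geq1$.

If this fails for some $Y$, then $\omega^rY$ and $x\,a\,\omega^{r-1}Y$ are at most $(n\alpha)^n+1$. Subvarieties of bounded degree have finitely many numerical classes. So for large $x$ we get $a\,\omega^{r-1}Y=0$. Then $Y$ is covered by curves on which $a$ vanishes, and $Y\subset\mathcal B$, a contradiction.
\end{proof}

\begin{lemma}\label{count}
An ample line bundle $L$ satisfies
$$h^0(L)\leq\Big(1+\frac n{\varepsilon(L)}\Big)^n\,\frac{L^n}{n!}.$$
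\end{lemma}

\begin{proof}
Choose coordinates at a very general point. Assign to a non-zero section the exponent of its lowest Taylor monomial, for a monomial order refining the total degree. The associated Okounkov body $\Delta\subset\R^n$ is convex and has volume $L^n/n!$ \cite{KK}. It contains at least $h^0(L)$ points of $\Z^n$.

For $\alpha<\varepsilon(L)$ and large $m$, the bundle $mL$ generates jets of order $\lfloor m\alpha\rfloor$ at the point. Hence $\Delta$ contains the simplex $\{u_i\geq0,\ \sum u_i\leq\varepsilon(L)\}$. So the unit cube lies in $(n/\varepsilon(L))\Delta$. The unit cubes based at the integral points of $\Delta$ have disjoint interiors, and they lie in $(1+n/\varepsilon(L))\Delta$.
\end{proof}

\noindent{\it Proof of Theorem \ref{van}---}
Fix a large $t$. For each integer $x$, choose a line bundle of class $L_x=xa+t\omega+r_x$, with $r_x$ in a fixed bounded fundamental domain of the N\'eron--Severi lattice. Along a subsequence, $r_x$ converges to a class $r$.

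By Kodaira vanishing, $h^0(L_x)=\chi(L_x)$. Since $L_x^n=O(x^\nu)$, the two lemmas give
$$\chi(L_x)-L_x^n/n!\leq o(x^\nu).$$
We apply Riemann--Roch, divide by $x^\nu$ and let $x\to\infty$. As $c_1(X)=0$, we obtain
$$\sum_{j=2}^{n-\nu}\frac{a^\nu\,(t\omega+r)^{n-\nu-j}\,{\rm td}_j(X)}{(n-\nu-j)!}\leq0 .$$
The class $r$ is bounded independently of $t$, and ${\rm td}_2=c_2/12$. Letting $t\to\infty$ gives
\begin{equation}\label{neg}
c_2(X)\,a^\nu\omega^{n-\nu-2}\leq0 .
\end{equation}

Let $\omega_0$ be a K\"ahler form in $\omega$. Since $Ma+\omega$ is ample, the class $Ma+2\omega$ contains a K\"ahler form $\omega_M\geq\omega_0$. By Yau's theorem, $T_X$ is polystable for this class. By Uhlenbeck--Yau, it has a Hermite--Einstein metric with respect to $\omega_M$. Let $F_M$ be its curvature. The Kobayashi--L\"ubke formula and (\ref{neg}) give
$$0\leq\int|F_M|^2\,\omega_M^n={\rm const}\cdot c_2(X)(Ma+2\omega)^{n-2}\leq O(M^{\nu-1}).$$
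Let $\varphi$ be a smooth closed form of bidegree $(n-\nu-2,n-\nu-2)$. Its pointwise norm for $\omega_M$ is bounded uniformly in $M$, because $\omega_M\geq\omega_0$. By Chern--Weil theory,
$$\big|c_2(X)(Ma+2\omega)^\nu[\varphi]\big|\leq C\int|F_M|^2\,\omega_M^n=O(M^{\nu-1}).$$
Hence $c_2(X)a^\nu[\varphi]=0$, and we conclude by Poincar\'e duality.\hfill$\square$

\section{Quotients of abelian varieties}

The aim of this section is the following criterion.

\begin{theorem}\label{crit}
Let $X$ be a Calabi--Yau manifold of dimension $n$, with an ample class $\omega$. Let $H$ be a nef class of numerical dimension $k\geq3$ which does not vanish on a covering family. Assume that $c_2(X)H^{k-2}=0$ in cohomology.

Then there are finitely many prime divisors $G$ with $H^{k-1}\omega^{n-k}G=0$. There is a birational contraction $X\dashrightarrow T/\Gamma$ which contracts exactly these divisors, where $T$ is an abelian variety and $\Gamma$ is a finite group acting freely in codimension one.
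\end{theorem}

We will restrict $T_X$ to a subvariety of dimension $k$ on which $H$ is big, and apply the next result. The {\it ample locus} of a nef and big class is the complement of the union of the subvarieties on which the class is not big. It is Zariski open \cite{CT}.

\begin{theorem}[Jinnouchi \cite{Ji}]\label{jin}
Let $H$ be a nef and big class on a projective manifold of dimension $k$. An $H^{k-1}$-semistable vector bundle has a Jordan--H\"older filtration. If $F$ is an $H^{k-1}$-polystable vector bundle of rank $r$ with
$$\big(2r\,c_2(F)-(r-1)c_1(F)^2\big)H^{k-2}=0,$$
then $F$ is projectively flat on the ample locus of $H$.
\end{theorem}

We first show that semistability survives restriction. For a vector bundle $E$ and a curve class $\gamma$, let $s(E,\gamma)$ be the largest slope of a non-zero subsheaf of $E$. We use Bogomolov's inequality for nef polarizations \cite[Theorem 3.2]{La}. The proof of part 2 below is Langer's argument for his restriction theorem.

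\begin{lemma}\label{ss}
Let $E$ be a vector bundle with $c_1(E)=0$ on a projective manifold $Y$ of dimension $m\geq3$. Let $\Omega_j$ be products of $m-2$ nef rational classes, converging to a class $\Omega$ with $c_2(E)\Omega=0$. Let $\beta,\beta'$ be nef rational classes with $\beta^2\Omega>0$ and $\beta'^2\Omega>0$. Assume that $s(E,\Omega_j\beta)\to0$. Then:
\begin{enumerate}
\item $s(E,\Omega_j\beta')\to0$;
\item $s(E|_D,\Omega_j)\to0$ for every smooth irreducible divisor $D$ of class $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q(x,y):=xy\Omega_j$ and $q(x):=q(x,x)$. By the Hodge index theorem, $q$ has one positive direction. The constants $c,C>0$ and the terms $o(1)$ below are uniform as $j\to\infty$.

1. Let $E_1\subset E_2\subset\cdots$ be the Harder--Narasimhan filtration for $\Omega_j\beta'$. Let $F_i$ be its factors, with ranks $r_i$ and slopes $m_i$. Put $\sigma:=\sum r_im_i^2$. Write
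$$c_1(F_i)/r_i=m_i\beta'/q(\beta')+u_i,\qquad q(u_i,\beta')=0 .$$
On the orthogonal of $\beta'$ we use the seminorm $|u|:=\sqrt{-q(u)}$. Bogomolov's inequality reads $2\ch_2(F_i)\Omega_j\leq q(c_1(F_i))/r_i$. Summing over $i$ gives
$$\sum r_i|u_i|^2\leq\sigma/q(\beta')+o(1).$$
Consider the class $\ell:=\sum m_ic_1(F_i)=\sigma\beta'/q(\beta')+u$. By Cauchy--Schwarz,
$$|u|\leq\sigma/\sqrt{q(\beta')}+o(1)\sqrt\sigma .$$
Write $\beta=b\beta'+u'$ with $q(u',\beta')=0$. Then $|u'|^2=b^2q(\beta')-q(\beta)$, and $q(\beta)$ is bounded away from zero. Therefore
$$q(\ell,\beta)\geq b\sigma-|u||u'|\geq c\,\sigma-o(1)\sqrt\sigma .$$
On the other hand, $\ell=\sum(m_i-m_{i+1})c_1(E_i)$, where the sum is over the proper terms of the filtration. So
$$q(\ell,\beta)\leq C\sqrt\sigma\,s(E,\Omega_j\beta).$$
Hence $\sigma\to0$.

2. Let $Q$ be a torsion-free quotient of $E|_D$, of rank $\rho$ and degree $d:=c_1(Q)\Omega_j$. Let $E'$ be the kernel of $E\to Q$. Then $c_1(E')=-\rho\beta$, and by Grothendieck--Riemann--Roch,
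$$2\ch_2(E')\Omega_j=\rho\,q(\beta)-2d+o(1).$$
Let $m_i$ and $r_i$ now be the slopes and ranks of the Harder--Narasimhan factors of $E'$ for $\Omega_j\beta$. Since $E(-D)\subset E'\subset E$, the $m_i$ lie between $-q(\beta)-o(1)$ and $o(1)$. So $m_i^2\leq-q(\beta)m_i+o(1)$.

Bogomolov's inequality and the Hodge index theorem give
$$2\ch_2(E')\Omega_j\leq\sum r_im_i^2/q(\beta)\leq-\sum r_im_i+o(1)=\rho\,q(\beta)+o(1).$$
Hence $d\geq-o(1)$, uniformly in $Q$.
\end{proof}

Next we control the divisors on which $H$ degenerates. Let $Y$ be a projective manifold of dimension $m\geq k$, with a nef class $H$ of numerical dimension $k\geq3$. Let $|A|$ be the pull-back of a very ample linear system by a birational morphism. We call a prime divisor $G\subset Y$ {\it degenerate} if it is not contracted by this morphism and
$$H^{k-1}A^{m-k}G=0 .$$

\begin{lemma}\label{deg}
Assume that $m\geq k+1$, that $H$ does not vanish on a covering family, and that $Y$ has no degenerate divisor. Then a very general $D\in|A|$ has the same two properties.
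\end{lemma}

\begin{proof}
The first property is clear. Suppose that a very general $D$ has a degenerate divisor. Let $\mathcal D\subset Y\times|A|$ be the universal family, a projective bundle over $Y$. By countability of the Hilbert scheme, there is a prime divisor $\mathcal G\subset\mathcal D$ whose general fibre over $|A|$ is a union of degenerate divisors. If $\mathcal G$ did not dominate $Y$, it would be the preimage of a degenerate divisor of $Y$. So for general $y$, the fibre of $\mathcal G$ over $y$ is a hypersurface in the projective space of members through $y$.

Take a very general pencil in $|A|$, with base locus $B$. For general $y\in B$, the pencil is a line in that projective space, so it meets the hypersurface. Hence the restriction of $\mathcal G$ to the pencil has a component $P'$ whose image $P\subset Y$ contains $B$.

The general fibres of $P'$ over the pencil are degenerate, whereas $H^{k-1}A^{m-k-1}B>0$. So $P$ is a divisor. Moreover
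\begin{equation}\label{vert}
H^kA^{m-k-1}P=0 .
\end{equation}
Indeed, otherwise $H$ would be big on a general section of $P'$ of dimension $k$, and hence on the general fibre of that section over the pencil.

If $m\geq k+2$, then $B\subset P\cap D$ for a member $D$ of the pencil. So (\ref{vert}) gives $H^kA^{m-k-2}B=0$, which is false.

Assume $m=k+1$. If a class $\beta$ satisfies $\beta H^k>0$, then $\beta+MH$ is big for large $M$. This follows from Siu's inequality, after writing $\beta$ as a difference of nef classes. Consequently, a curve class $\zeta$ which is non-negative on effective divisors and satisfies $H\zeta=0$ is a multiple of $H^k$.

Let $e\geq1$ be the smallest dimension of a subvariety through a very general point on which $H$ is not big. By assumption $e\geq2$. Choose a covering family of such subvarieties $F$, and take the pair formed by $F$ and the pencil very general. The preceding remark applies to $\zeta=H^{e-1}F$. So (\ref{vert}) gives $H^{e-1}FP=0$.

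Since $e\geq2$, the base locus $B$ meets $F$ at a very general point $z$ of $Y$. We have $F\not\subset P$. A component of $F\cap P$ through $z$ has dimension $e-1$, and $H$ is not big on it. This contradicts the choice of $e$.
\end{proof}

\noindent{\it Proof of Theorem \ref{crit}---}
{\it Step 1: the contraction.} Let $G$ be a finite sum of prime divisors annihilated by $H^{k-1}\omega^{n-k}$. Let $P$ be the positive part of its divisorial Zariski decomposition \cite{Na}. It is an effective $\R$-divisor with $P\leq G$, and its class is movable.

On a very general ample complete intersection of dimension $k$, write $H=A'+E'$, with $A'$ ample and $E'$ effective. The restriction of $P$ is movable, so
$$PA'^{k-1}\leq PH^{k-1}=0 .$$
Hence $P=0$. The components of $G$ are therefore linearly independent in $N^1(X)_\R$. This proves the finiteness statement.

Let now $G$ be the sum of all these divisors. For small $\epsilon>0$, the pair $(X,\epsilon G)$ is klt and $K_X+\epsilon G$ has numerical dimension zero. A minimal model program with scaling terminates \cite{Dr}. It gives a birational contraction $X\dashrightarrow X_0$ which contracts exactly the components of $G$. The variety $X_0$ is klt, and $K_{X_0}\equiv0$.

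Let $\tilde X$ be a common resolution of $X$ and $X_0$. Let $E$ be the pull-back of $T_X$ to $\tilde X$, and $A$ the pull-back of a very ample class of $X_0$. By construction, $\tilde X$ has no degenerate divisor.

{\it Step 2: the sections.} The sheaf $T_{X_0}$ is polystable of degree zero \cite{Gu}. Choose successively very general hypersurfaces $D_1,\ldots,D_{n-2}$ of $X_0$, in large multiples of $A$. By the Mehta--Ramanathan theorem, we can arrange that $T_{X_0}$ restricts to a polystable sheaf on the surface $S:=D_1\cap\cdots\cap D_{n-2}$.

Put $D_0:=D_1\cap\cdots\cap D_{n-k}$, and let $D\subset\tilde X$ be its preimage. Then $D$ is smooth of dimension $k$, and $H|_D$ is big. By Lemma \ref{deg}, every divisor of $D$ on which $H$ is not big is contracted in $D_0$.

Let $H_j$ be rational ample classes of $X$ converging to $H$. By Miyaoka's generic semipositivity theorem \cite{Mi}, we have $s(E,H_j^{k-1}\omega^{n-k})=0$. Since $c_2(X)H^{k-1}=0$ in cohomology, Lemma \ref{ss} applies at each of the following stages. Part 1 replaces the factors $\omega$ by $A$, one at a time. Part 2 then restricts successively to the $D_i$. We obtain $s(E|_D,H_j^{k-1})\to0$. So $E|_D$ is $H^{k-1}$-semistable.

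{\it Step 3: flatness.} After blowing up $D$ over a subset of codimension at least two, a Jordan--H\"older filtration of $E|_D$ becomes a filtration by subbundles. Let $F_i$ be its factors. The bundle
$$F:=\mathcal O\oplus\bigoplus F_i$$
is polystable. It satisfies $c_1(F)=0$ and $c_2(F)H^{k-2}=0$. By Theorem \ref{jin}, ${\rm End}(F)$ is flat on the ample locus of $H$. Each $F_i$ is a direct summand of ${\rm End}(F)$, so it has a holomorphic connection there.

By Step 2, the complement of this ample locus maps to a subset of codimension at least two in $D_0$. Thus, outside a finite subset of $S$, the sheaf $T_{X_0}|_S$ is filtered by subbundles whose quotients have holomorphic connections. These quotients have degree zero on a general complete intersection curve. As $T_{X_0}|_S$ is polystable, the filtration splits. So $T_{X_0}|_S$ has a holomorphic connection outside a finite set.

Along $S$, the variety $X_0$ has only quotient singularities. By Hartogs' theorem, the connection extends in the local uniformizing charts. Hence the orbifold Chern class satisfies
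$$\hat c_2(X_0)A^{n-2}=0 .$$
By the theorem of Lu--Taji \cite{LT}, a projective klt variety with $K\equiv0$ and this vanishing is the quotient of an abelian variety by a finite group acting freely in codimension one.\hfill$\square$

\section{Automorphisms of Calabi--Yau manifolds}

We use a lemma of Dinh--Sibony \cite[Corollaire 3.2, Lemme 4.3]{DS} in the following form. Let $\Theta$ be a product of nef eigenclasses of $f^*$. Let $a,b$ be nef eigenclasses with different eigenvalues. If $\Theta a\neq0$ and $\Theta b\neq0$, then $\Theta ab\neq0$. (The hypothesis cannot hold when $\Theta$ has degree $n-1$, since $f^*$ is the identity in top degree.)

\begin{theorem}\label{tri}
Let $f$ be an automorphism of a Calabi--Yau manifold $X$. Suppose that $f^*$ has three non-zero nef eigenclasses $a_1,a_2,a_3$ in $N^1(X)_\R$ with distinct eigenvalues. Then $f$ preserves a fibration or is Kummer.
\end{theorem}

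\begin{proof}
Suppose that some $a_i$ vanishes on a covering family. Consider its nef reduction; see \cite{BCE}, and \cite{Leh} for real classes. This is a rational fibration which contracts a curve through a very general point exactly when $a_i$ vanishes on that curve. It is unique up to birational equivalence, so $f$ preserves it. Its fibres have positive dimension. Its base has positive dimension because $a_i\neq0$.

Suppose now that no $a_i$ vanishes on a covering family. Let $\nu_i\geq1$ be the numerical dimension of $a_i$. By the lemma above and induction on the degree, $a_1^{j_1}a_2^{j_2}a_3^{j_3}\neq0$ exactly when $j_i\leq\nu_i$ for all $i$. Hence $H:=a_1+a_2+a_3$ has numerical dimension
$$k=\nu_1+\nu_2+\nu_3\geq3 .$$
In particular $\nu_i\leq n-2$, and Theorem \ref{van} gives $c_2(X)a_i^{\nu_i}=0$ for $i=1,2,3$.

In a non-zero monomial of degree $k-2$ in $a_1,a_2,a_3$, at most two of the exponents are smaller than their maximal values. So the monomial is divisible by some $a_i^{\nu_i}$. Therefore $c_2(X)H^{k-2}=0$.

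Theorem \ref{crit} gives a contraction $X\dashrightarrow T/\Gamma$. The map $f$ permutes the contracted divisors, because $f^*H$ is a positive combination of the $a_i$. So $f$ induces a map of $T/\Gamma$ which is an isomorphism in codimension one.

Write $T/\Gamma=\C^n/\Gamma_0$, with $\Gamma_0$ a crystallographic group. We may choose $T$ to be the quotient of $\C^n$ by all the translations in $\Gamma_0$. The map $f$ lifts to the complement in $\C^n$ of an analytic set of codimension at least two, since this complement is simply connected. By Hartogs' theorem, the lift extends to an automorphism of $\C^n$ which normalizes $\Gamma_0$. It descends to an automorphism of $T$, so it is affine.
\end{proof}

\noindent{\it Proof of the main theorem---}
The first assertion follows from Proposition \ref{three} and Theorem \ref{tri}.

Assume that $f$ is primitive and $n\geq7$, and keep the notation above. Let $L$ be the linear part of the lift of $f$. The multipliers of $f$ are the squared moduli of the eigenvalues of $L$. Since $\mu_1>\mu_2$, the map $L$ has a unique dominant eigenline $\ell$. The group $\Gamma$ is identified with its group of linear parts. It commutes with a power of $L$, so it preserves $\ell$.

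The smallest subtorus of $T$ whose tangent space contains $\ell$ is stable under $L$ and $\Gamma$. It is all of $T$, since otherwise the quotient by this subtorus would give an invariant fibration.

Let $\gamma\in\Gamma$ be non-trivial. It acts on $\ell$ by a root of unity, of order $r$ say. Let $\Phi_r$ be the corresponding cyclotomic polynomial. The kernel of $\Phi_r(\gamma)$ is tangent to a subtorus and contains $\ell$. So $\Phi_r(\gamma)=0$, and $r\geq2$. In particular $\gamma$ has fixed points, and they are isolated.

Write the eigenvalues of $\gamma$ as $e^{2\pi ix_j}$, with $0<x_j<1$. If $\varphi(r)\leq2$, then $r\leq6$ and $\sum x_j\geq n/6>1$. Suppose $\varphi(r)\geq4$. The eigenvalues and their conjugates are equidistributed among the primitive $r$-th roots of unity, whose sum is at most $1$. So $\sum\cos(2\pi x_j)\leq n/4$. Since $1-\cos(2\pi x)\leq4.6\,x$ for $x\geq0$, we get
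$$\sum x_j\geq\frac{3n}{4\times4.6}>1 .$$
By the Reid--Tai criterion, $T/\Gamma$ is terminal. Hence $X\dashrightarrow T/\Gamma$ is an isomorphism in codimension one.

A big divisor on $T/\Gamma$ is ample, because the same holds on $T$. So the transform of an ample divisor of $X$ is ample, and $X\simeq T/\Gamma$. A non-trivial $\gamma$ would produce a singular point. Therefore $X=T$.\hfill$\square$

\begin{example}\rm
Let $n=4$ and $d_1=d_3<d_2$. Put $\mu:=d_2/d_1$. The multipliers are $d_1,\mu,\mu^{-1},d_1^{-1}$, and (A) holds unless $d_1\in\{\mu,\mu^2,\mu^3\}$. Both alternatives of the theorem occur. A product of automorphisms of two projective K3 surfaces, with multiplicatively independent dynamical degrees, preserves a fibration. A matrix in ${\rm Sp}(4,\Z)$ with two multiplicatively independent real eigenvalues gives a Kummer example on the fourth power of an elliptic curve. When $d_1=\mu$, the degrees are $d_1,d_1^2,d_1$, as on hyperk\"ahler fourfolds \cite{Og2}.
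\end{example}

\begin{remark}\rm
For $n\geq4$, automorphisms of positive entropy of hyperk\"ahler manifolds satisfy $\mu_1=\mu_2$, and they are primitive \cite{Og2}. Their non-zero nef eigenclasses have only the eigenvalues $\mu_1^{\pm1}$ and possibly $1$, and the eigenvalue $1$ does not occur. So three eigenclasses are needed in Theorem \ref{tri}, and some hypothesis is needed in the main theorem.
\end{remark}

\begin{remark}\label{open}\rm
It is natural to expect that a primitive automorphism of positive entropy of a Calabi--Yau manifold is Kummer unless $n$ is even and $d_p=d_1^{\min(p,n-p)}$ for all $p$. We have not proved this. Unless (B) holds for $f$ or $f^{-1}$, two kinds of spectra remain. In the first, $\mu_1$ or $\mu_n$ satisfies one of the finitely many relations excluded in (A). In the second, $\mu_2=\cdots=\mu_{n-1}=1$; this includes threefolds with $d_1=d_2$. The results of Section 2 hold on every projective manifold, but Sections 3 and 4 use $c_1(X)=0$, and projectivity is essential in Section 3.
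\end{remark}

\end{document}
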